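\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Qbf}{\mathbf{Q}}
\newcommand{\EQ}{\mathbf{E}_{\mathbf{Q}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hu}{\hat u}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Hel}{Hel}
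\DeclareMathOperator{\cpc}{cap}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Any random walk conditioned at small cost\\
locally looks like random interlacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an arbitrary law on nearest-neighbour paths in $\ZZ^d$, $d\ge3$, for
instance the simple random walk conditioned on any event. We prove that a typical
visited box of radius $R$ is close in total variation to random interlacements, at
an explicit random level, as soon as the entropic cost of the law is small compared
with the number of such boxes needed to cover the path. No sprinkling, monotonicity
or Markov property is required. When the cost is of order $N^{d-2}$, the levels
converge along subsequences to the square of a function with finite Dirichlet energy,
and the range can be coupled with the corresponding inhomogeneous interlacements up
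to $o(N^d)$ sites. In that case the total variation approximation holds for
$R\ll N^{2/d}$, and it fails for $N^{2/d}\ll R\ll N$ unless the profile is constant.
This applies to the walk conditioned to stay in a domain up to a finite time.
\end{abstract}

\section{Introduction}

\subsection{Random interlacements as a local limit}

Random interlacements (RI) were introduced by Sznitman \cite{Szn10}. They describe
the local trace of the simple random walk (SRW) on a large torus \cite{Win08,CT16}
or cylinder \cite{Szn09}. They are also expected to appear on $\ZZ^d$ itself whenever
a conditioning forces the walk to fold. A well-known instance is the ``Swiss cheese''
of \cite{BBH01}; see the discussion in \cite{LZ22}. Bouchot \cite{Bou24} proved such
a statement for the walk confined to a large domain forever, which is a Markov chain
with an explicit kernel.

Most conditionings destroy the Markov property, and their laws have no usable
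description. We show that no description is needed. The appearance of RI is governed
by a single number, the entropic cost of the conditioning.

\subsection{Conditioned walks, pictures and local levels}

\subsubsection{First notations}

Throughout, $d\ge3$. The constants $c,C$ depend only on $d$, except in
Section~\ref{sec:macro}. Paths are nearest-neighbour, and a path $\gamma$ with $k$
steps has weight $w(\gamma)=(2d)^{-k}$. We write $\Pbf_x$ for the law of the SRW $S$
started at $x$, and $g$ for its Green function. The times $H_A$, $\bar H_A$ and $T_U$
are the hitting time of $A$, the first positive time in $A$, and the exit time of $U$.

Let $\Qbf$ be \emph{any} probability measure on $n$-step paths started at $0$, and let
$\Pbf$ be the law of $(S_0,\dots,S_n)$ under $\Pbf_0$. The \emph{cost} of $\Qbf$ is
\[
 h=h(\Qbf)=\Ent(\Qbf\,|\,\Pbf)+\log(n+2),
\]
where $\Ent$ denotes relative entropy. If $\Qbf=\Pbf(\cdot\,|\,E)$, the entropy equals
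$-\log\Pbf(E)$. If $\Qbf=Z^{-1}e^{-F}\Pbf$ with $F\ge0$, it is at most $-\log Z$.

Let $\cR=\{S_0,\dots,S_n\}$, and let $L(x)$ be the number of visits to $x$. For an
integer $R\ge1$, put $\Lambda_R(x)=x+\{-R,\dots,R\}^d$ and $\Lambda_R=\Lambda_R(0)$.
The \emph{picture} $\omega_R(x)$ is the multiset of maximal subpaths of $S$ contained
in $\Lambda_R(x)$, translated by $-x$. It determines the range, the local times and
the oriented edge crossings in that box. We set
\[
 V_R=\#\{x:\omega_R(x)\neq\varnothing\}=|\cR+\Lambda_R| .
\]
Up to constants, $V_R/R^d$ is the number of boxes of radius $R$ needed to cover $\cR$.

\subsubsection{The local level}

Let $U=\Lambda_r$, with outer boundary $\partial U$. An \emph{excursion} in $U$ is a
path with at least two steps whose endpoints lie in $\partial U$ and whose other
vertices lie in $U$. Let $q(y,z)=q(z,y)>0$ be the total weight of the excursions from
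$y$ to $z$. A \emph{bridge} from $y$ to $z$ is such an excursion drawn with
probability $w(\cdot)/q(y,z)$. We define
\begin{equation}\label{eq:level}
 \sigma(y)=\Pbf_0(S_{T_U}=y),\qquad
 \xi(y,z)=\frac{\sigma(y)\sigma(z)}{q(y,z)},\qquad
 \hu_r(x)=\sum_i\xi(y_i-x,z_i-x).
\end{equation}
The sum runs over the subpaths of $S$ that are excursions in $\Lambda_r(x)$, and
$y_i,z_i$ are their endpoints. We call $\hu_r(x)$ the \emph{local level} at $x$. It is
a function of $\omega_{r+1}(x)$, and this function does not depend on $\Qbf$.

\subsection{Some preliminaries on random interlacements}

For a finite set $A$, let $e_A(a)=\Pbf_a(\bar H_A=\infty)\one_A(a)$, with total mass
$\cpc(A)$. The RI at level $u$ is a Poisson cloud of bi-infinite paths. Those that hit
$A$, watched from their entrance in $A$, form a Poisson process with intensity
$u\sum_ae_A(a)\Pbf_a$. The traces $\cI^u$ of the clouds are coupled so as to increase
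with $u$; see \cite{Szn10}.

We write $\Pi^u_R$ for the law of the picture of the cloud in $\Lambda_R$. Local times
under the RI have mean $u$ and covariances at most $2u\,g(x,y)$. Hence their average
$\bar L$ over a cube of side $s$ satisfies
\begin{equation}\label{eq:varRI}
 \mathbb E[\bar L]=u,\qquad \Var(\bar L)\le Cu\,s^{2-d}.
\end{equation}

\subsection{Main results}

We measure the distance to the RI at the local level by
\[
 \mathsf d_{R,r}(x)=\EQ\Big\|\,\Qbf\big(\omega_R(x)\in\cdot\;\big|\;\hu_r(x)\big)
 -\Pi_R^{\hu_r(x)}\Big\|_{\TV}.
\]
Thus $\omega_R(x)$ can be coupled with an RI picture at level $\hu_r(x)$ so that the
two are equal with probability $1-\mathsf d_{R,r}(x)$.

\begin{theorem}\label{th:main}
There is a constant $C=C(d)$ such that, for every $n$, every $\Qbf$ and all integers
$R\ge1$ and $r\ge CR$, with $K=r/R$,
\begin{equation}\label{eq:main}
 \sum_{x\in\ZZ^d}\mathsf d_{R,r}(x)\le
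 C\Big(K^{-1/2}\,\EQ[V_R]+K^{1/2}\,r^d\,h(\Qbf)\Big).
\end{equation}
The same bound holds with the sum restricted to any cube $\Lambda$ and $\EQ[V_R]$
replaced by $|\Lambda|$.
\end{theorem}

Let $\eta=R^dh(\Qbf)/\EQ[V_R]$ be the cost per visited box. If $\eta$ is small, the
choice $K\approx\eta^{-1/(d+1)}$ gives
\[
 \frac1{\EQ[V_R]}\sum_x\mathsf d_{R,r}(x)\le C\eta^{1/(2d+2)} .
\]
For fixed $R$, it is therefore enough that the cost be negligible compared with the
expected size of the range. The theorem also gives a concentration inequality for the
SRW itself, at the order of the volume.

\begin{corollary}\label{cor:exp}
Let $\varepsilon\in(0,1)$ and $r=\lceil C\varepsilon^{-2}\rceil R$. For every function
$F$ of the picture with values in $[0,1]$ and every $m\ge1$,
\[
 \Pbf\Big(\Big|\sum_x\big[F(\omega_R(x))-\Pi_R^{\hu_r(x)}(F)\big]\Big|
 \ge\varepsilon V_R,\ V_R\ge m\Big)\le 2(n+2)\,e^{-c\,\varepsilon^{2d+2}m/R^d}.
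\]
\end{corollary}

Our second theorem concerns costs of order $N^{d-2}$, the capacity of a box of side
$N$. This is the order of the cost of confinement, disconnection and bulk deviations at
scale $N$. Put $\rho_N=N^{-d}\sum_xL(x)\delta_{x/N}$.

\begin{theorem}\label{th:macro}
Let $\Qbf_N$ be laws on $n_N$-step paths such that
$\Ent(\Qbf_N|\Pbf)=O(N^{d-2})$ and $\log n_N=o(N^{d-2})$. Then $(\rho_N)$ is tight for
the vague topology. Take a subsequence along which it converges in law, and realize the
walks on one probability space so that it converges almost surely. For every cube
$\Gamma\subset\RR^d$, the following holds along this subsequence.
\begin{enumerate}
\item[(i)] The limit is $f(z)^2dz$ for a random nonnegative
$f\in H^1_{\rm loc}(\RR^d)$, and
\[
 \frac1{2d}\,\Ebf\int|\nabla f|^2\le\liminf N^{2-d}\Ent(\Qbf_N|\Pbf).
\]
\item[(ii)] If $1\ll r\ll N^{2/d}$, then $\hu_r(\lfloor N\cdot\rfloor)\to f^2$ in
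measure on $\Gamma$, in probability. For every $R\ll N^{2/d}$, such an $r$ can be chosen
so that $N^{-d}\sum_{x\in N\Gamma}\mathsf d_{R,r}(x)\to0$.
\item[(iii)] Suppose that $f$ is non-constant on $\Gamma$ with positive probability. If
$N^{2/d}\ll R\ll N$, then
\[
 \liminf\ N^{-d}\sum_{x\in N\Gamma}\ \inf_\pi\Big\|\Qbf_N(\omega_R(x)\in\cdot)
 -\int\Pi_R^u\,\pi(du)\Big\|_{\TV}>0,
\]
where the infimum is over all probability measures $\pi$ on $[0,\infty)$.
\item[(iv)] There are random step functions $\varrho_N$, converging to $f^2$ in
$L^1(\Gamma)$ in probability, and couplings of the walks with RI independent of
$\varrho_N$, such that
\[
 N^{-d}\,\Big|\Big(\cR\;\triangle\;\{x:\,x\in\cI^{\varrho_N(x/N)}\}\Big)\cap N\Gamma\Big|
 \longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (iii) shows that the threshold in Theorem~\ref{th:main}, one unit of cost per box,
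cannot be improved. We do not claim that the exponent $1/(2d+2)$ is optimal. The results
concern typical boxes rather than every box. This is unavoidable, since a conditioning
can prescribe the state of a given site at bounded cost.
\end{remark}

\subsection{Connection with other works}

The couplings of \cite{CT16,Bou24} use soft local times \cite{PT15}. They give
two-sided inclusions on macroscopic sets, after a small change of level, for specific
Markov chains. Theorem~\ref{th:main} does not imply these inclusions. It gives equality
of pictures in smaller boxes, for all laws at once. Tilted walks and tilted
interlacements \cite{LS14} were used in \cite{Li17,CN23} to prove large deviation lower
bounds. There the tilted law is a chosen strategy, whereas here we describe the
conditioned law itself.

The closest general statement known to us is the super-exponential estimate of Sznitman
\cite{Szn23}. It treats non-decreasing functions of fixed range of the occupation field
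of the RI at speed $N^{d-2}$, and leads to upper bounds for the SRW.
Corollary~\ref{cor:exp} allows arbitrary bounded functions of growing range. Its speed
is the number of visited boxes.

Several ingredients are borrowed. Conditioning on the endpoints of excursions is used in
\cite{CT16,Bou24}. Dividing relative entropy among blocks goes back to Csisz\'ar
\cite{Csi84} and to the one-block estimate of \cite{GPV88}. Combining forward and
backward martingales is an idea of Lyons and Zheng \cite{LZ88}.
Lemma~\ref{lem:poisson} is a Hellinger version of a bound of Roos \cite{Roo99}, proved by
the Charlier--Parseval method of \cite{ZH08}. Part (i) of Theorem~\ref{th:macro} is the
Donsker--Varadhan bound \cite{DV75}, and the passage to (iv) follows Ornstein's ideas on
Bernoulli shifts \cite{Orn74}. The main new step is Proposition~\ref{prop:dev}. It
controls the endpoints of excursions at a bounded price per box, however large the
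number of excursions.

\subsection{An application to confinement with a finite horizon}

The question that motivates \cite{Bou24} concerns the walk conditioned to stay in a
domain up to a finite time. We obtain the following description of that walk.

\begin{corollary}\label{cor:conf}
Let $D\ni0$ be a bounded connected open set with Lipschitz boundary, and let $\phi\ge0$
be its Dirichlet ground state, with $\int\phi^2=1$. Let $u>0$, $n_N=\lfloor uN^d\rfloor$
and $\Qbf_N=\Pbf(\cdot\,|\,\cR\subset ND)$. Then Theorem~\ref{th:macro} holds along the
full sequence, with $f=\sqrt u\,\phi$.
\end{corollary}

For other time horizons $N^2\log N\le n\ll N^{d+2}$, the cost of this conditioning is
$O(n/N^2)$. Theorem~\ref{th:main} then applies to typical boxes of $ND$ of radius
$R\ll(N^{d+2}/n)^{1/d}$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} compares a family of independent bridges with the RI.
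Section~\ref{sec:entropy} uses entropy to show that, in most boxes, the excursions are
nearly independent bridges with well-distributed endpoints. Theorem~\ref{th:main} is
proved in Section~\ref{sec:proof} and Theorem~\ref{th:macro} in
Section~\ref{sec:macro}. Two auxiliary lemmas are proved in the appendix.

\section{Some preliminary results}\label{sec:prelim}

\subsection{Hellinger distance and Poisson approximation}

For finite measures on a countable set, let
$\Hel(\mu,\mu')=\sum(\sqrt\mu-\sqrt{\mu'})^2$, and write $|\mu|$ for the total mass.
The function $\Hel$ is jointly convex and is the square of a distance. It is at most
$\|\mu-\mu'\|_1$, and it decreases when a common Markov kernel is applied. For
probability measures it is bounded by the relative entropy and by the $\chi^2$
divergence. For Poisson processes,
\begin{equation}\label{eq:helpoi}
 \Hel(\mathrm{Poi}(\mu),\mathrm{Poi}(\mu'))
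 =2\big(1-e^{-\Hel(\mu,\mu')/2}\big)\le\Hel(\mu,\mu').
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $\mu_1,\dots,\mu_M$ be sub-probability measures on a finite set $E$, with positive
sum $\mu$. Let $X_1,\dots,X_M$ be independent, with $X_i=\delta_e$ with probability
$\mu_i(e)$ and $X_i=0$ otherwise. Then
\[
 \Hel\Big(\mathrm{Law}\Big(\sum_iX_i\Big),\mathrm{Poi}(\mu)\Big)\le
 4\min\Big\{\sum_i|\mu_i|^2,\ \sum_i\sum_{e}\frac{\mu_i(e)^2}{\mu(e)}\Big\}.
\]
\end{lemma}

The proof is in Appendix~\ref{app:poisson}.

\subsection{Some estimates on excursions}

Fix $A=\Lambda_R$ and $U=\Lambda_r$, with $K=r/R$ larger than a suitable constant. For
$a,b$ in the inner boundary of $A$ and $y,z\in\partial U$, define
\[
 e(a)=\Pbf_a(T_U<\bar H_A),\quad
 \sigma_a(y)=\Pbf_a(S_{T_U}=y\mid T_U<\bar H_A),\quad
 \xi_{ab}(y,z)=\frac{\sigma_a(y)\sigma_b(z)}{q(y,z)}.
\]
The \emph{core} of an excursion that hits $A$ is its part between the first and the last
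visit to $A$. For a path $\theta$ in $U$ from $a$ to $b$, put
$\nu(\theta)=e(a)w(\theta)e(b)$. Let $\nu(a,b)$ be the total $\nu$-mass of these paths.
Reversing the part of the excursion that precedes the core shows that
\begin{equation}\label{eq:core}
 \text{a bridge from $y$ to $z$ has core $\theta$ with probability }
 \xi_{ab}(y,z)\,\nu(\theta).
\end{equation}
The last exit decomposition gives $|\nu|=\sum_ae(a)$.

\begin{lemma}\label{lem:pot}
There is a constant $C_0$ such that, with $\beta=C_0r^{2-d}$:
\begin{enumerate}
\item[(a)] $|\sigma_a(y)-\sigma(y)|\le CK^{-1}\sigma(y)$; in particular
$\xi/2\le\xi_{ab}\le2\xi$;
\item[(b)] $\xi\le\beta$;
\item[(c)] $(1-CK^{2-d})e(a)\le e_A(a)\le e(a)$; in particular
$\beta|\nu|\le CK^{2-d}$;
\item[(d)] for the SRW started outside $U$ and run forever, the sum of $\xi$ over its
excursions in $U$ has mean at most $C\beta$.
\end{enumerate}
\end{lemma}

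The proof is in Appendix~\ref{app:pot}. We record a consequence. Consider one or two
non-adjacent translates of $U$, and an SRW started outside them, possibly stopped at a
stopping time. Let $X=\sum_iX_i$, where $X_i\in[0,2\xi]$ is a function of the $i$-th
completed excursion in these boxes. Then
\begin{equation}\label{eq:kac}
 \Ebf[X^k]\le k!\,(C\beta)^{k-1}\,\Ebf[X]\qquad(k\ge1).
\end{equation}
Indeed, $X^k\le k!\sum_{i_1\le\dots\le i_k}X_{i_1}\cdots X_{i_k}$. By (b) and (d), the
sum over $i_k$ has conditional mean at most $C\beta$ at the end of excursion $i_{k-1}$,
and we iterate.

\subsection{Independent bridges and random interlacements}

Let $\tilde\Pi^u$ be the law of the picture in $A$ of a Poisson process of cores with
intensity $u\nu$. We use the convention $0/0=0$.

\begin{lemma}\label{lem:bridges}
Let $(y_i,z_i)$ be a finite list of pairs in $\partial U$, and let $\mathbf B$ be the law
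of the picture in $A$ of independent bridges with these endpoints. Put
$G_{ab}=\sum_i\xi_{ab}(y_i,z_i)$ and $\hu=\sum_i\xi(y_i,z_i)$. For every $u\ge0$,
\[
 \Hel(\mathbf B,\tilde\Pi^u)\le CK^{2-d}\,(1\wedge\hu|\nu|)
 +2\sum_{a,b}\nu(a,b)\frac{(G_{ab}-u)^2}{u}.
\]
\end{lemma}

\begin{proof}
In both models, given the multiset of endpoint pairs $(a,b)$ of the cores, the cores are
independent with laws proportional to $w$. It is thus enough to compare these multisets.
By \eqref{eq:core}, Lemma~\ref{lem:poisson} applies with
$\mu_i(a,b)=\xi_{ab}(y_i,z_i)\nu(a,b)$. By Lemma~\ref{lem:pot}, the two quantities in
its minimum are at most $4\beta|\nu|\cdot\hu|\nu|$ and $8\beta|\nu|$. To pass from the
intensity $G_{ab}\nu(a,b)$ to $u\nu(a,b)$, use \eqref{eq:helpoi} and
$(\sqrt G-\sqrt u)^2\le(G-u)^2/u$.
\end{proof}

\begin{lemma}\label{lem:RI}
For every $u\ge0$, we have $\Hel(\Pi^u_R,\tilde\Pi^u)\le CK^{2-d}(1\wedge u|\nu|)$.
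\end{lemma}

\begin{proof}
The parts of the RI trajectories between their first and last visits to $A$ form a
Poisson process with intensity $u\nu_\infty$. Here
$\nu_\infty(\theta)=e_A(a)w(\theta)e_A(b)$ for every path $\theta$ from $a$ to $b$. On
paths in $U$ we have $(1-CK^{2-d})\nu\le\nu_\infty\le\nu$, and
$|\nu_\infty|=\cpc(A)\le|\nu|$. Hence $\|\nu-\nu_\infty\|_1\le CK^{2-d}|\nu|$, and
\eqref{eq:helpoi} gives the bound $CK^{2-d}u|\nu|$.

For the other bound, watch the trajectories from their entrance in $U\cup\partial U$,
which occurs in $\partial U$. Given their endpoints, the excursions in $U$ are
independent bridges. Each site is visited $u$ times on average, so
\[
 \mathbb E[G_{ab}]=u\sum_{y,z}q(y,z)\xi_{ab}(y,z)=u.
\]
The variance formula for Poisson sums and \eqref{eq:kac} with $k=2$ give
$\Var(G_{ab})\le C\beta u$. By convexity and Lemma~\ref{lem:bridges},
$\Hel(\Pi_R^u,\tilde\Pi^u)\le CK^{2-d}+C\beta|\nu|\le CK^{2-d}$.
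\end{proof}

\section{Preliminary entropy estimates}\label{sec:entropy}

\subsection{Notation and change of measure}

Let $\cU$ be a union, possibly empty, of disjoint non-adjacent boxes. A \emph{piece} is
a path with at least one step whose endpoints lie outside $\cU$ and whose other vertices
lie in $\cU$. It is a single step or an excursion in one of the boxes. The pieces
starting at a given $y\notin\cU$ have total weight $1$, and so do those ending at $y$.

A path that leaves $\cU$ splits into an initial part up to its first visit to $\cU^c$, a
sequence of pieces, and a final part after its last visit to $\cU^c$. Its
\emph{skeleton} $\cY$ is obtained by replacing each excursion with a marked jump between
its endpoints. A path that stays in $\cU$ is its own skeleton.

\begin{lemma}\label{lem:skeleton}
Let $\Qbf^\cY$ be the conditional law of the excursions given $\cY$, and let
$\mathbf B^\cY$ be the law of independent bridges with the same endpoints. Then
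$\EQ\Ent(\Qbf^\cY|\mathbf B^\cY)\le2h$.
\end{lemma}

\begin{proof}
The weight of a path is $w(\cY)$ times the $\mathbf B^\cY$-probability of its
excursions, where in $w(\cY)$ a marked jump has weight $q$. Consider the skeletons of
$n$-step paths. Initial parts have total weight at most $1$. So do sequences of $k$ jumps
from a given point, for each $k\le n$. Final parts from a given point have total weight
at most $n+1$. Hence $\sum_\cY w(\cY)\le1+(n+1)^2\le(n+2)^2$. The chain rule and Jensen's
inequality give
\[
 \Ent(\Qbf|\Pbf)-\EQ\Ent(\Qbf^\cY|\mathbf B^\cY)
 =\sum_\cY\Qbf(\cY)\log\frac{\Qbf(\cY)}{w(\cY)}\ge-2\log(n+2).\qedhere
\]
\end{proof}

A positive function $\psi$ on pieces is \emph{admissible} if
$\sum w(\gamma)\psi(\gamma)\le1$ for every $y\notin\cU$, the sum being over the pieces
starting at $y$. It is also called admissible if this holds, for every $y$, with the
pieces ending at $y$. Let $M_\psi$ be the product of $\psi$ over the pieces of $S$.

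\begin{lemma}\label{lem:change}
If $\psi$ is admissible, then $\Ebf_\Pbf[M_\psi]\le(n+2)^C$. Moreover, let
$(\psi_\alpha)$ be a countable admissible family and let $\pi_\alpha>0$ satisfy
$\sum\pi_\alpha\le1$. Then, for any index $\alpha(S)$ chosen as a function of the whole
path,
\[
 \EQ\big[\log M_{\psi_{\alpha(S)}}\big]\le Ch+\EQ\big[\log(1/\pi_{\alpha(S)})\big].
\]
\end{lemma}

\begin{proof}
In the forward case, count as in the previous proof, with the weight $w\psi$ on pieces.
In the backward case, first fix the number of pieces and the endpoint of the last one,
in at most $(n+1)(2n+1)^d$ ways. Bound the weights of the initial and final parts by $1$
and $n+1$, and sum over the reversed sequence of pieces. For the second claim, apply the
entropy inequality
\begin{equation}\label{eq:entineq}
 \EQ[\log M]\le\Ent(\Qbf|\Pbf)+\log\Ebf_\Pbf[M]
\end{equation}
to $M=\sum_\alpha\pi_\alpha M_{\psi_\alpha}$.
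\end{proof}

We now fix the geometry used until the end of Section~\ref{sec:proof}. Put $\ell=2r+3$.
Let $\Lambda$ be either $\ZZ^d$ or a cube of side at least $\ell$, and let
$\LL=(x_0+\ell\ZZ^d)\cap\Lambda$. The \emph{cells} $\Lambda_{r+1}(x)$, $x\in\LL$, are
disjoint, and they tile $\ZZ^d$ when $\Lambda=\ZZ^d$. We write $x\sim x'$ for neighbours
in the grid $\LL$.

If $\Lambda$ is a cube, let $\cS=\LL$. If $\Lambda=\ZZ^d$, let $\cS$ be the set of
centres of the visited cells. In both cases $\cS$ is connected in $\LL$ and contains a
deterministic point $o$. Finally, set
\[
 v(x)=\hu_r(x)/\beta .
\]
Each excursion contributes at most $1$ to $v(x)$. Thus $v\le n$, and $v=0$ on
$\LL\setminus\cS$.

\subsection{Comparing the levels of neighbouring cells}

\begin{lemma}\label{lem:slow}
We have
\[
 \EQ\sum_{x\sim x'}\big|\log(1+v(x))-\log(1+v(x'))\big|\le C\big(h+\EQ|\cS|\big).
\]
\end{lemma}

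\begin{proof}
Split the ordered pairs $x\sim x'$ into $C$ classes, so that within a class the boxes
$W=\Lambda_{4\ell}(x)$ are disjoint and non-adjacent. Fix a class, and take $\cU$ to be
the union of its boxes. For an excursion $\gamma$ in $W$, let $v(\gamma)$ and
$v'(\gamma)$ be its contributions to $v(x)$ and $v(x')$.

Fix $y\in\partial W$. Summing over the excursions in $W$ from $y$, reversibility gives
\[
 m:=\sum_\gamma w(\gamma)v(\gamma)
 =\beta^{-1}\sum_{z\in\partial\Lambda_r(x)}\Pbf_z(S_{T_W}=y)\,\sigma(z-x).
\]
The same formula with $x'$ in place of $x$ gives $m'=\sum_\gamma w(\gamma)v'(\gamma)$. Both
cells lie in $\Lambda_{2\ell}(x)$, so the Harnack inequality yields $m\le C_1m'$ for some
$C_1\ge1$. Put $\Delta(\gamma)=v(\gamma)-2C_1v'(\gamma)$. By \eqref{eq:kac}, for a small
constant $t>0$,
\[
 \sum_\gamma w(\gamma)\big(e^{t\Delta(\gamma)}-1\big)\le-tC_1m'+Ct^2m'\le0 .
\]
We therefore get an admissible function by taking $e^{t\Delta}$ on the excursions in any
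chosen set of boxes, and $1$ on all other pieces.

Let $\Delta_W$ be the sum of $\Delta$ over the excursions of $S$ in $W$. Only finitely
many boxes can be reached in $n$ steps. Averaging over the chosen set gives
$\Ebf_\Pbf\prod_W\frac12(1+e^{t\Delta_W})\le(n+2)^C$. Now
$\log\frac12(1+e^{a})\ge a_+-\one_{a\ne0}$, and at most $C|\cS|$ of the $\Delta_W$ are
nonzero. By \eqref{eq:entineq},
\[
 \EQ\sum_W(\Delta_W)_+\le C(h+\EQ|\cS|).
\]
If $W$ contains neither $S_0$ nor $S_n$, then $\Delta_W=v(x)-2C_1v(x')$, and so
\[
 \big(\log(1+v(x))-\log(1+v(x'))\big)_+\le C\one_{x\in\cS}+(\Delta_W)_+ .
\]
For the at most two other boxes, the left-hand side is at most $\log(n+1)$. Summing over
the classes concludes the proof.
\end{proof}

\subsection{Controlling the endpoints of the excursions}

\begin{proposition}\label{prop:dev}
Let $\zeta$ be a function on $\partial U\times\partial U$ with $|\zeta|\le\xi$. Assume
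that $\sum_zq(y,z)\zeta(y,z)=0$ for all $y$, or that $\sum_yq(y,z)\zeta(y,z)=0$ for all
$z$. Define $\hat\zeta(x)$ as in \eqref{eq:level}, with $\zeta$ in place of $\xi$. Then
\[
 \EQ\sum_{x\in\LL}\frac{\hat\zeta(x)^2}{\hu_r(x)}\le C\beta\,\big(h+\EQ|\cS|\big).
\]
\end{proposition}

The proof uses an exponential tilt in each cell. The right strength of the tilt depends
on the random and unbounded level $v(x)$. Lemma~\ref{lem:slow} allows us to specify all
these strengths at a bounded price per cell.

\begin{proof}
Take $\cU=\bigcup_{x\in\LL}\Lambda_r(x)$. Put $s(x)=\hat\zeta(x)/\beta$ and
$Z(x)=s(x)^2/v(x)$, so that $Z(x)\le v(x)$. We must show that
$\EQ\sum Z(x)\le C(h+\EQ|\cS|)$.

\smallskip\noindent\emph{Step 1. Choice of the tilt.}
For numbers $|t_x|\le\frac12$, let $\psi=1+t_x\zeta/\beta$ on the excursions in
$\Lambda_r(x)$, and $\psi=1$ on single steps. By assumption, $\psi$ is admissible. Since
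$\log(1+a)\ge a-a^2$ for $|a|\le\frac12$, and $(\zeta/\beta)^2\le\xi/\beta$,
\[
 \log M_\psi\ge\sum_x\big(t_xs(x)-t_x^2v(x)\big).
\]
Take $t_x=0$ outside $\cS$. For $x\in\cS$, take $t_x=\pm2^{-j_x}$ with the sign of
$s(x)$, where the integer $j_x\ge1$ is defined by
\[
 \frac14\sqrt{\frac{1+Z(x)}{1+v(x)}}<2^{-j_x}\le\frac12\sqrt{\frac{1+Z(x)}{1+v(x)}} .
\]
As $Z\le v$, the number $a=|t_x|\sqrt{v(x)}$ lies between $\frac14\sqrt Z$ and
$\frac12\sqrt{1+Z}$. The term indexed by $x$ equals $a(\sqrt Z-a)$. This is at least
$Z/16$ if $Z\ge1$, and at least $-\frac12$ otherwise. Therefore
\begin{equation}\label{eq:gain}
 \log M_\psi\ge\frac1{16}\sum_xZ(x)-|\cS| .
\end{equation}

\smallskip\noindent\emph{Step 2. The price of this choice.}
Fix a spanning tree of each finite connected set containing $o$. Give
$\alpha=(\cS,(t_x)_{x\in\cS})$ the weight
\[
 \pi_\alpha=C_2^{-|\cS|}\,2^{-j_o}\prod_{\{x,x'\}\text{ in the tree}}2^{-|j_x-j_{x'}|}.
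\]
There are at most $C^k$ such sets of size $k$, so $\sum_\alpha\pi_\alpha\le1$ for $C_2$
large. For the choice of Step 1, we have $j_o\le C\log(n+2)$, and
\[
 \log\frac1{\pi_\alpha}\le C|\cS|+C\log(n+2)
 +C\sum_{x\sim x'}\Big|\log\frac{1+v(x)}{1+v(x')}\Big|+C\sum_{x\in\cS}\log(1+Z(x)).
\]
The last term is at most $\frac1{32}\sum Z(x)+C|\cS|$. We conclude by combining
\eqref{eq:gain} with Lemmas~\ref{lem:change} and~\ref{lem:slow}.
\end{proof}

\section{Comparison between the conditioned walk and RI}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The bound is trivial for a cube of side less than $\ell$, so we use the setting of
Section~\ref{sec:entropy}. Fix a grid $\LL$, and let $\cY$ be the skeleton for
$\cU=\bigcup_{x\in\LL}\Lambda_r(x)$. For $x\in\LL$, the level $\hu(x)=\hu_r(x)$ is a
function of $\cY$. Let $\Qbf_x$ be the conditional law of $\omega_R(x)$ given $\cY$, and
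put
\[
 p_x=\Qbf_x(\omega\ne\varnothing),\qquad D_x=\Hel\big(\Qbf_x,\Pi_R^{\hu(x)}\big).
\]

\smallskip\noindent\emph{Step 1. One grid.}
At most two boxes $\Lambda_r(x)$ contain $S_0$ or $S_n$. They are determined by $\cY$,
and we use $D_x\le2$ for them. In any other box, the picture comes from excursions only.
Let $\mathbf B_x$ be its law under $\mathbf B^\cY$, and let
$b_x=\Hel(\Qbf_x,\mathbf B_x)$. Relative entropy with respect to a product measure is
superadditive, so Lemma~\ref{lem:skeleton} gives $\EQ\sum_xb_x\le2h$.

By \eqref{eq:core}, $\mathbf B_x(\omega=\varnothing)\le e^{-\hu(x)|\nu|/2}$. Therefore
\[
 1\wedge\hu(x)|\nu|\le C\,\mathbf B_x(\omega\neq\varnothing)\le C(p_x+b_x).
\]
Lemmas~\ref{lem:bridges} and~\ref{lem:RI}, used with $u=\hu(x)$, now give
\[
 D_x\le Cb_x+\frac CK\,p_x+C\sum_{a,b}\nu(a,b)\frac{(G_{ab}(x)-\hu(x))^2}{\hu(x)} .
\]
To treat the last term, write
\[
 \xi_{ab}(y,z)-\xi(y,z)=\frac{\sigma_a(y)\,(\sigma_b-\sigma)(z)}{q(y,z)}
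 +\frac{(\sigma_a-\sigma)(y)\,\sigma(z)}{q(y,z)} .
\]
By Lemma~\ref{lem:pot}(a), both terms are at most $C\xi/K$ in absolute value. Since
$\sigma_a$, $\sigma_b$ and $\sigma$ are probability measures, the first term has the first
centring property of Proposition~\ref{prop:dev}, and the second term has the second. We
apply that proposition for each fixed pair $(a,b)$ and integrate against $\nu$. As
$K^{-2}\beta|\nu|\le CK^{-d}$, we obtain
\begin{equation}\label{eq:grid}
 \EQ\sum_{x\in\LL}D_x\le Ch+\frac CK\,\EQ\sum_{x\in\LL}p_x+CK^{-d}\,\EQ|\cS| .
\end{equation}

\smallskip\noindent\emph{Step 2. Summing over the grids.}
Each $x\in\Lambda$ belongs to exactly one of the $\ell^d$ grids, which defines $D_x$ and
$p_x$. Let $\mathcal V=\EQ[V_R]$ if $\Lambda=\ZZ^d$, and $\mathcal V=|\Lambda|$ otherwise.
Then $\EQ\sum_xp_x\le\mathcal V$. The sum of $|\cS|$ over the grids is $|\Lambda|$ for a
cube and $V_{r+1}$ for $\ZZ^d$. We claim that
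\[
 V_{r+1}\le C(K^{d-1}V_R+r^d).
\]
This is clear if $\cR$ has diameter at most $2r$ in the sup norm. Otherwise, take a
maximal $5r$-separated subset of $\cR$, with $k$ points, so that $V_{r+1}\le Ckr^d$. Each
of these points is joined within $\cR$ to distance $r$. The $R$-neighbourhoods of these
$k$ paths are disjoint, and each has at least $crR^{d-1}$ points. So
$V_R\ge ckrR^{d-1}$, which proves the claim. Summing \eqref{eq:grid} gives
\begin{equation}\label{eq:helsum}
 \EQ\sum_{x\in\Lambda}D_x\le C\big(r^dh+K^{-1}\mathcal V\big).
\end{equation}

\smallskip\noindent\emph{Step 3. Total variation.}
We have $|\mu-\mu'|\le(\sqrt\mu-\sqrt{\mu'})^2+2\sqrt\mu\,|\sqrt\mu-\sqrt{\mu'}|$. By the
Cauchy--Schwarz inequality,
\[
 \|\Qbf_x-\Pi_R^{\hu(x)}\|_{\TV}
 \le\sum_{\omega\neq\varnothing}|\Qbf_x(\omega)-\Pi_R^{\hu(x)}(\omega)|
 \le D_x+2\sqrt{D_xp_x}\le2K^{1/2}D_x+K^{-1/2}p_x .
\]
By convexity, $\mathsf d_{R,r}(x)$ is at most the expectation of the left-hand side. The
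theorem follows from \eqref{eq:helsum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Split the event in two according to the sign of the sum. Let $E$ be one part, and apply
Theorem~\ref{th:main} to $\Qbf=\Pbf(\cdot|E)$:
\[
 \varepsilon\,\EQ[V_R]\le CK^{-1/2}\EQ[V_R]+CK^{d+1/2}R^dh .
\]
Our choice of $K$ gives $CK^{-1/2}\le\varepsilon/2$. Hence
$\log(n+2)-\log\Pbf(E)=h\ge c\varepsilon^{2d+2}m/R^d$.
\end{proof}

\section{Conditionings with a cost of order $N^{d-2}$}\label{sec:macro}

We prove Theorem~\ref{th:macro}, writing $\Qbf$ for $\Qbf_N$. Constants may now depend on
$\Gamma$ and on $\sup_NN^{2-d}h(\Qbf_N)$. Since
$\sup_x\sum_{y\in N\Gamma}g(x,y)\le CN^2$, Kac's moment formula gives
$\Ebf_\Pbf\exp(cN^{-2}L(N\Gamma))\le2$. By \eqref{eq:entineq},
\begin{equation}\label{eq:mass}
 \EQ[\rho_N(\Gamma)]\le C\qquad\text{for every cube }\Gamma .
\end{equation}
This proves tightness. Let $\rho$ be the limit along the chosen subsequence.

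\subsection{The limiting profile}

\begin{proof}[Proof of (i)]
Let $b$ be a smooth compactly supported vector field. For neighbours $y,z$, put
\[
 a(y,z)=\frac{z-y}N\cdot b\Big(\frac{y+z}{2N}\Big),\qquad
 c(y)=\log\frac1{2d}\sum_{z\sim y}e^{a(y,z)}.
\]
With $\cU=\varnothing$, both $e^{a(y,z)-c(y)}$ and $e^{a(z,y)-c(z)}$ are admissible. Let
$M_b$ be the geometric mean of the two corresponding products. By the Cauchy--Schwarz
inequality, $\Ebf_\Pbf M_b\le(n+2)^C$. Since $a$ is antisymmetric, it cancels in $M_b$. A
Taylor expansion of $c$ gives
\[
 \log M_b=\frac{N^{d-2}}{2d}\int(-\dv b-|b|^2)\,d\rho_N
 +O\big(1+N^{d-3}\rho_N(\Gamma_b)\big),
\]
where $\Gamma_b$ is a cube containing a neighbourhood of the support of $b$.

Apply \eqref{eq:entineq} to the maximum of finitely many $M_b$, including $b=0$. Then use
\eqref{eq:mass}, Fatou's lemma, and monotone convergence along a countable dense family
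of fields. This gives
\[
 \frac1{2d}\Ebf\Big[\sup_b\int(-\dv b-|b|^2)\,d\rho\Big]
 \le\liminf N^{2-d}\Ent(\Qbf_N|\Pbf).
\]
The supremum is the usual dual formula for the Fisher information. When it is finite,
$\nabla\rho=\mathfrak b\rho$ for some $\mathfrak b\in L^2(\rho)$. Then $\rho$ has a density
$f^2\in W^{1,1}_{\rm loc}$, and the supremum equals
$\frac14\int|\mathfrak b|^2d\rho=\int|\nabla f|^2$.
\end{proof}

\subsection{Identification of the local level}

For an integer $1\le s\le N$ and a coordinate vector $e$, set
\[
 m_s(x)=s^{-d}L\big(x+[0,s)^d\big),\qquad \mathsf T_s(x)=m_s(x+se)-m_s(x),\qquad
 \delta_s=\frac sN+s^{1-d/2}.
\]

\begin{lemma}\label{lem:grad}
Let $\cA\subset N\Gamma\cap\ZZ^d$ be any set depending on the path, and let
$0<t\le\frac1{4d}$. Then
\[
 N^{-d}\,\EQ\sum_{x\in\cA}|\mathsf T_s(x)|\le\frac{C\delta_s^2}t
 +Ct\,N^{-d}\,\EQ\sum_{x\in\cA}\big(m_s(x)+m_s(x+se)\big).
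\]
\end{lemma}

\begin{proof}
First restrict $x$ to one coset of $s\ZZ^d$, and put $B_x=x+[0,s)^d$. Given numbers
$\chi_x\in\{-1,0,1\}$, let
$\varphi(y)=\sum_x\chi_x\,\#\{0\le k<s:\ y-ke\in B_x\}$, so that $|\varphi|\le s$. Put
$\iota_k=2d\,\one\{S_{k+1}-S_k=e\}-1$. Then
\begin{align*}
 s^d\sum_x\chi_x\mathsf T_s(x)&=\sum_y\varphi(y)\big(L(y+e)-L(y)\big)\\
 &=\sum_{k<n}\varphi(S_k)\iota_k-\sum_{k<n}\varphi(S_{k+1}-e)\iota_k+O(s).
\end{align*}
With $\cU=\varnothing$, the factors $1+ts^{-2}\varphi(S_k)\iota_k$ are admissible in the
forward direction, and the factors $1-ts^{-2}\varphi(S_{k+1}-e)\iota_k$ in the backward
direction. Apply Lemma~\ref{lem:change} to each, with uniform weights on the families
$(\chi_x)$, and choose $\chi_x=\one_\cA(x)\operatorname{sign}\mathsf T_s(x)$. Using
$\log(1+a)\ge a-a^2$, we get
\[
 s^d\,\EQ\sum_{x\in\cA}|\mathsf T_s(x)|\le\frac{Cs^2}t\big(h+(N/s)^d\big)
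 +Ct\,\EQ\sum_{x\in\cA}L\big(B_x\cup(B_x+se)\big),
\]
where both sums are over the coset. Average over the $s^d$ cosets and use
$h\le CN^{d-2}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Write $\|F\|=N^{-d}\EQ\sum_{x\in N\Gamma}|F(x)|$. Lemma~\ref{lem:grad} with $t=c\delta_s$,
together with \eqref{eq:mass}, gives $\|\mathsf T_s\|\le C\delta_s$ for every cube and
direction. Since $m_{2s}(x)$ is the average of $m_s$ over $x+\{0,s\}^d$, also
$\|m_{2s}-m_s\|\le C\delta_s$. Summing over scales, for $s'=2^ks\le N$,
\[
 \|m_{s'}-m_s\|\le C\big(s'/N+s^{1-d/2}\big).
\]
Suppose that $1\ll s\ll N$, and take $s'\in(\varepsilon N/2,\varepsilon N]$. As $\rho$ has
a density, $m_{s'}(\lfloor Nz\rfloor)$ differs by $o(1)$, uniformly on $\Gamma$, from the
average of $f^2$ over $z+[0,s'/N]^d$. Letting $\varepsilon\to0$, we find that
$m_s(\lfloor N\cdot\rfloor)\to f^2$ in $L^1(\Gamma)$, in probability. In particular, if
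$\bar L_R(x)$ is the average of $L$ over $\Lambda_R(x)$ and $1\ll R\ll N$, then
\begin{equation}\label{eq:L1}
 \bar L_R(\lfloor N\cdot\rfloor)\to f^2\quad\text{in $L^1(\Gamma)$, in probability.}
\end{equation}

The cube version of Theorem~\ref{th:main} gives
$N^{-d}\sum_{x\in N\Gamma}\mathsf d_{R,r}(x)\to0$ whenever $K\to\infty$ and
$K^{1/2}r^d=o(N^2)$. Given $R\ll N^{2/d}$, this holds if $K$ grows slowly enough, which
proves the second claim.

Given instead $1\ll r\ll N^{2/d}$, it holds for some $R\to\infty$. By \eqref{eq:varRI},
$\Pi^u_R(|\bar L_R-u|>\varepsilon(1+u))\to0$ uniformly in $u$. So
$|\bar L_R-\hu_r|\le\varepsilon(1+\hu_r)$ outside a set of $x$ of vanishing expected
density. The first claim now follows from \eqref{eq:L1}.
\end{proof}

\subsection{Optimality of the scale $N^{2/d}$}

\begin{proof}[Proof of (iii)]
Put $s=\lfloor R/2\rfloor$. Then $\delta_s\sim s/N$, and $\mathsf T_s(x)$ is a function of
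$\omega_R(x)$. Let $\Gamma'$ be a cube whose interior contains the closure of $\Gamma$. By
assumption, there are a direction $e$, a smooth function $|\chi|\le1$ supported inside
$\Gamma$, and constants $\kappa,M>0$ such that the events
\[
 E_N=\Big\{\Big|\int\partial_e\chi\,d\rho_N\Big|>3\kappa,\ \rho_N(\Gamma')<M\Big\}
\]
have probability bounded below. Let $\Qbf'=\Qbf(\cdot|E_N)$. Its entropy is at most
$(\Ent(\Qbf|\Pbf)+\log2)/\Qbf(E_N)$, so Lemma~\ref{lem:grad} applies to $\Qbf'$.

On $E_N$, summation by parts gives
\[
 N^{-d}\sum_x\chi(x/N)\mathsf T_s(x)=-\frac sN\Big(\int\partial_e\chi\,d\rho_N+o(1)\Big).
\]
Let $\cA=\{x\in N\Gamma:|\mathsf T_s(x)|\ge\kappa's/N\}$ with $\kappa'=\kappa/|\Gamma|$.
For large $N$, it follows that $N^{-d}\sum_{\cA}|\mathsf T_s|\ge\kappa s/N$ on $E_N$. We
apply Lemma~\ref{lem:grad} with $t$ a large constant multiple of $s/N$. Since
$m_s(x)+m_s(x+se)\le C\bar L_R(x)$, we obtain
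\[
 N^{-d}\,\Ebf_{\Qbf'}\sum_{x\in\cA}\bar L_R(x)\ge c_1>0 .
\]
By \eqref{eq:L1} and the bound $\rho_N(\Gamma')<M$, there is an $M'$ such that the points
with $\bar L_R(x)>M'$ contribute at most $c_1/2$ for large $N$. Hence the event
\[
 \mathcal T=\{|\mathsf T_s|\ge\kappa's/N,\ \bar L_R\le M'\}
\]
has $\Qbf$-probability bounded below, on average over $x\in N\Gamma$.

On the other hand, $\sup_u\Pi^u_R(\mathcal T)\to0$. Indeed, \eqref{eq:varRI} and
Chebyshev's inequality bound $\Pi^u_R(\mathcal T)$ by $CM'N^2/(\kappa'^2s^d)$ when
$u\le2M'$, and by $CR^{2-d}/M'$ when $u>2M'$. So $\mathcal T$ separates the law of the
picture from every mixture.
\end{proof}

\subsection{Coupling the whole range}

We use two known results. The first is Marton's inequality \cite{Mar86}. If $\lambda$ is
a product probability measure on a product of $k$ Polish spaces, then any probability
measure $\mu$ can be coupled with $\lambda$ so that the expected number of unequal
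coordinates is at most $(k\Ent(\mu|\lambda)/2)^{1/2}$. The second is the main theorem of
\cite{BRR22}: the RI, jointly at all levels, is a translation-equivariant measurable
function of an i.i.d.\ field $(\eta_y)_{y\in\ZZ^d}$.

\begin{proof}[Proof of (iv)]
Fix a sequence of nonnegative dyadic step functions that is dense in the positive cone of
$L^1(\Gamma)$. Let $\varrho_N$ be the one closest to $f^2$ among the first $J_N$. We let
$J_N\to\infty$ so slowly that $J_N\le N$ and that these functions have mesh at least
$N^{-1/2}$. Conditioning on $\varrho_N$ raises the mean cost by at most $\log N$. The bounds
of Theorem~\ref{th:main} and Lemma~\ref{lem:skeleton} are affine in the cost, so we may use
them conditionally on $\varrho_N$.

By a diagonal argument, it suffices to find, for each $\varepsilon>0$, couplings whose
expected proportion of errors is at most $C\varepsilon+o(1)$.

\smallskip\noindent\emph{Step 1. One cell of the RI.}
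The variable $\tau(y)=\inf\{u:y\in\cI^u\}$ is exponential, and it is a function of $\eta$.
So there are $k$ and an equivariant function $\tau_k(y)$ of $\eta|_{\Lambda_k(y)}$ such
that, for every $u$, the events $\{\tau(y)\le u\}$ and $\{\tau_k(y)\le u\}$ differ with
probability at most $\varepsilon$. Choose $M$ such that $\{z\in\Gamma:f(z)^2>M-1\}$ has
expected volume at most $\varepsilon$.

Consider the RI at a level $u\le M$, and let $U=\Lambda_r$. Let $Y$ be the multiset of
endpoint pairs of its excursions in $U$, and let $\mathcal J=\cI^u\cap U$. There are
$u|\partial U|/(2d)$ excursions on average, so $Y$ has Shannon entropy at most
$C(1+M)r^{d-1}\log r$. This bounds the mutual information between $Y$ and $\eta|_U$.
Marton's inequality, applied given $Y$, yields a copy $\tilde\eta$ of $\eta|_U$ that is
independent of $Y$ and differs from $\eta$ at $o(r^d)$ sites on average.

Fix $r$ large. Then, for all $u\le M$, the set $\mathcal J$ and the set $\{\tau_k\le u\}$
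computed from $\tilde\eta$ differ on average on at most a proportion $2\varepsilon$ of the
cell $\Lambda_{r+1}$. Here sites with $\Lambda_k(y)\not\subset U$ count as errors.

Let $\mathsf K_u$ be the conditional law of $\tilde\eta$ given $(Y,\mathcal J)$. If $Y$ is
fixed and $\mathcal J$ is the trace of independent bridges, then $\mathsf K_u$ produces an
exactly i.i.d.\ field. For $u>M$, or for impossible values of $Y$, we let $\mathsf K_u$
produce a fresh i.i.d.\ field.

\smallskip\noindent\emph{Step 2. The conditioned walk.}
The endpoint multiset $Y_x$ of the walk in $\Lambda_r(x)$ is a function of
$\omega_{r+1}(x)$. Apply Theorem~\ref{th:main} given $\varrho_N$, with inner radius $r+1$ and
a slowly diverging outer radius. By (ii), and because
$\|\Pi^u_{r+1}-\Pi^{u'}_{r+1}\|_\TV\le|u-u'|\cpc(\Lambda_{r+1})$, the conditional law of
$Y_x$ is within $o(1)$ of its law under the RI at level $u_x=\varrho_N(x/N)$, on average
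over $x\in N\Gamma$. Choose a grid $\LL$ on which the same average is $o(1)$.

Condition on $\varrho_N$ and on the skeleton for this grid. By Lemma~\ref{lem:skeleton} and
Marton's inequality, we can replace the excursions by independent bridges while changing
only $O(\sqrt{N^dh})=o(N^d)$ cells on average. Now apply $\mathsf K_{u_x}$ independently in
each cell, and put fresh variables at all remaining sites. The resulting field
$\tilde\eta$ is i.i.d.\ and independent of $\varrho_N$. It defines the required RI.

At most two cells contain $S_0$ or $S_n$, and only $o(N^d)$ cells meet a discontinuity of
$\varrho_N(\cdot/N)$ or the boundary of $N\Gamma$. By Step 1 and the choice of $\tau_k$ and
$M$, the expected proportion of errors is at most $C\varepsilon+o(1)$.
\end{proof}

\subsection{The walk conditioned to stay in a domain}

\begin{proof}[Proof of Corollary~\ref{cor:conf}]
Let $\lambda=\int|\nabla\phi|^2$, and take $\varphi\in C_c^\infty(D)$ with
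$\int\varphi^2=1$. By the Rayleigh principle, the SRW kernel killed outside
$N\operatorname{supp}\varphi$ has top eigenvalue
\[
 \lambda_N\ge1-\frac{\int|\nabla\varphi|^2+o(1)}{2dN^2}.
\]
From a point where a nonnegative top eigenvector is maximal, the walk survives $n$ steps
with probability at least $\lambda_N^n$. By the Harnack inequality, it reaches this point
from $0$ before leaving $ND$ with probability at least $c(\varphi)N^{2-d}$. Optimizing over
$\varphi$ gives $\limsup N^{2-d}\Ent(\Qbf_N|\Pbf)\le u\lambda/(2d)$.

Any subsequential limit $f$ vanishes outside $\bar D$ and satisfies $\int f^2=u$. As $D$ is
Lipschitz, $f\in H^1_0(D)$. Thus $\int|\nabla f|^2\ge u\lambda$, with equality only if
$f=\sqrt u\,\phi$. Part (i) of Theorem~\ref{th:macro} forces equality almost surely.
\end{proof}

\appendix

\section{Some simple random walk estimates}\label{app:pot}

\begin{proof}[Proof of Lemma~\ref{lem:pot}]
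Put $k(v,y)=\Pbf_v(S_{T_U}=y)$, which is positive and harmonic in $v\in U$. We use the
difference estimates and the Harnack inequality \cite[Theorems 6.3.8 and 6.3.9]{LL10}. They
give $k(v,y)\asymp\sigma(y)$ for $v\in U'=\Lambda_{\lfloor r/2\rfloor}$, and
$k(v,y)=(1+O(1/K))\sigma(y)$ for $v\in\Lambda_{2R+1}$.

(a) For $v\in\partial\Lambda_{2R}$,
\begin{align*}
 \Pbf_v(S_{T_U}=y,\,T_U<H_A)&=k(v,y)-\Ebf_v[k(S_{H_A},y);\,H_A<T_U]\\
 &=\sigma(y)\big(\Pbf_v(T_U<H_A)+O(1/K)\big).
\end{align*}
Since $\Pbf_v(T_U<H_A)\ge c$, the error is also a relative error of order $1/K$. Apply the
Markov property at time $T_{\Lambda_{2R}}$ to the walk started at $a$.

(b) For $v$ in the inner boundary of $U'$, let
$\kappa_v(y)=\Pbf_v(S_{T_U}=y,\,T_U<\bar H_{U'})$. Decomposing an excursion at its first
visit to $U'$ gives
\[
 q(y,z)\ge\sum_v\kappa_v(y)k(v,z)\ge c\,\sigma(z)\sum_v\kappa_v(y).
\]
Decomposing the walk from $0$ at its last visit to $U'$ before $T_U$ gives
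$\sigma(y)\le\sum_vg(0,v)\kappa_v(y)\le Cr^{2-d}\sum_v\kappa_v(y)$. These two bounds prove
(b).

(c) We have $0\le e(a)-e_A(a)\le e(a)\max_{z\in\partial U}\Pbf_z(H_A<\infty)\le
CK^{2-d}e(a)$. Hence $|\nu|\le2\cpc(A)\le CR^{d-2}$.

(d) From a starting point $z\notin U$, the mean equals
$\sum_{y,z'}g(z,y)q(y,z')\xi(y,z')=\sum_yg(z,y)\sigma(y)$. Since $g(z,\cdot)$ is
superharmonic, this is at most $g(z,0)\le Cr^{2-d}$.
\end{proof}

\section{On Poisson approximation}\label{app:poisson}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Each $X_i$ is within $|\mu_i|^2$ of $\mathrm{Poi}(\mu_i)$ in total variation, which gives
the first bound. Let $p$ be the second quantity in the minimum. As $\Hel\le2$, we may assume
that $p<\frac12$. Write $\Pi=\mathrm{Poi}(\mu)$, a law on $\mathbb N^E$. The expansion
\[
 \mathcal E_t(k)=\prod_e(1+t_e)^{k_e}e^{-\mu(e)t_e}=\sum_\alpha t^\alpha C_\alpha(k)
\]
defines the Charlier polynomials $C_\alpha$. They form an orthogonal basis of $L^2(\Pi)$,
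with squared norms $\mu^\alpha/\alpha!$. The density $\mathsf f$ of $\sum X_i$ with respect
to $\Pi$ has finite support, and
\[
 \Phi(t):=\Pi(\mathsf f\,\mathcal E_t)=\prod_i(1+\mu_i\cdot t)\,e^{-\mu_i\cdot t}
 =\sum_\alpha c_\alpha t^\alpha,\qquad c_\alpha=\Pi(\mathsf f\,C_\alpha).
\]
Let $W_e$ be independent centred, rotation-invariant complex Gaussian variables with
$\mathbb E|W_e|^2=1/\mu(e)$. By Parseval's identity and the bound
$|(1+z)e^{-z}|^2\le e^{|z|^2}$,
\[
 \Pi(\mathsf f^2)=\sum_\alpha c_\alpha^2\frac{\alpha!}{\mu^\alpha}
 =\mathbb E|\Phi(W)|^2\le\mathbb E\exp\Big(\sum_i|\mu_i\cdot W|^2\Big).
\]
The exponent is a nonnegative Hermitian form in standard complex Gaussian variables. Its
eigenvalues $\lambda_j$ have sum $p$. The right-hand side is therefore
$\prod_j(1-\lambda_j)^{-1}\le(1-p)^{-1}$. So the $\chi^2$ divergence $\Pi(\mathsf f^2)-1$ is
at most $2p$.
\end{proof}

\end{document}
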